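# Equivalence of Identity Projectors and Exact Background Independence in Cubic Open String Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the cubic open bosonic string field theories on any two static D-brane systems in a unitary compactification are related by an invertible affine change of variables. The identity projectors of the two systems are connected by a unitary operator localized near the string endpoint. From it we construct intertwining fields which are inverse to each other in both orders. Every such system then appears as a real classical solution with the correct tension. The whole fluctuation field is the open string field of the created branes, with no additional sector.

## 1. Projectors and Intertwiners in String Field Theory

Matsuo [1] proposed to create D-branes from identity projectors. He extended Witten's string field [2] to a matrix indexed by boundary conditions, and observed that the purely cubic theory [3] has a solution $Q_Lp$ for each identity projector $p$. Here $Q_L$ is the BRST current integrated over half of the string. Two problems remained. The expansion contains unwanted fields besides the strings on the created brane, and the action does not give the tension.

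After Schnabl's solution for the tachyon vacuum [4], and building on [5], Erler and Maccaferri [6, 7] obtained general D-branes with the correct tension. Let $\Psi_{\rm tv}$ be the tachyon vacuum and $Q_{\rm tv}$ its kinetic operator. Let $e$ and $p$ be the identity projectors of the reference system and of the created system. Their solution is

$$
\Psi_*=e\Psi_{\rm tv}-\Sigma\,\Psi_{\rm tv}\bar\Sigma,\qquad
Q_{\rm tv}\Sigma=Q_{\rm tv}\bar\Sigma=0,\qquad \bar\Sigma\Sigma=p. \tag{1}
$$

The strings on the created branes are the fluctuations $\Sigma\varphi\bar\Sigma$ (see also [8]). Whether these are all the fluctuations depends on the reverse product $\Sigma\bar\Sigma$. Two constructions are known.

1. In [6] one has $\Sigma\bar\Sigma=(g_p/g_e)\,e$, where $g$ is the disk partition function. This gives an isomorphism for marginal deformations, but violates associativity when the tensions differ.
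2. The flag states of [7] remove this anomaly and also describe time dependent backgrounds. Now $\Sigma\bar\Sigma$ is a proper subprojector of $e$. As emphasized there, the field redefinition is not an isomorphism. It maps one theory into a part of the other and is invertible only up to gauge transformation.

In this letter we show that for static D-branes one can impose, in addition to (1),

$$
\Sigma\bar\Sigma=e \tag{2}
$$

in an associative algebra, whatever the tensions, dimensions and numbers of the branes. Our main result is that $\varphi\mapsto\Psi_*+\Sigma\varphi\bar\Sigma$ is then a **bijection between the off-shell string fields of the two theories**, with

$$
S_e(\Psi_*+\Sigma\varphi\bar\Sigma)=S_p(\varphi)+T_p-T_e . \tag{3}
$$

Here $S_e$ is Witten's action on the system $e$, and $T_e$ is its tension times its volume. For example, the theory on one D-brane and the $U(N)$ theory on $N$ branes are the same classical theory in different variables.

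The idea is to replace the pointlike boundary changing operator by a bounded operator spread over a segment of the string. The operators of a segment form a type III factor, in which all nonzero projectors are equivalent.

Several ingredients are borrowed. The type III property is standard in algebraic quantum field theory [9, 10]. The dressing of a matter operator into a $Q_{\rm tv}$-closed field is from [6], where it was noted that the operator need not be primary. Partial isometries were used to generate solitons in [11] and studied in string field theory in [12], and a role for von Neumann algebras was suggested in [13]. Our contribution is to use a local unitary as the intertwiner, to control the resulting star products, and so to obtain (2) and the bijection.

## 2. Several D-branes and the operator algebra of the half string

We take the matter CFT to be the product of a compact unitary CFT with a unique vacuum and a spectator factor. The latter contains $X^0$ and any noncompact directions, and has the same boundary condition for all branes. In the unitary factor we choose any finite list of elementary conformal boundary conditions, labeled by $a$. Repeated entries give Chan–Paton factors. Rationality is not assumed.

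The open string Hilbert space of the unitary factor is $\mathcal H=\bigoplus_{a,b}\mathcal H_{ab}$. The identity projector $\mathcal I^a$ selects the strings whose end $\sigma=0$ lies on $a$. A D-brane system is a nonempty sum of distinct $\mathcal I^a$.

We use the following standard properties, and take them as the meaning of a unitary boundary CFT.

1. **Sewing.** Cutting a world-sheet along smooth arcs which avoid the insertions gives normalizable states. They depend analytically on the moduli and on the positions of the insertions.
2. **Locality.** The fields smeared over the causal diamond of a segment $0\le\sigma<\sigma_0$, including the boundary changing fields, generate a von Neumann algebra containing the $\mathcal I^a$. These algebras are covariant under reparametrizations and commute with operators localized on the rest of the string.
3. **Reeh–Schlieder and Bisognano–Wichmann properties.** The vacuum $|0\rangle=\sum_a\sqrt{g_a}\,|0\rangle_a$ is cyclic and separating for the algebra $M$ of the half string. Its modular flow is the Möbius flow preserving the diamond.

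For mathematical constructions of boundary algebras see [9, 14].

### Equivalence of the projectors

We first show that for any two systems $e,p$ there is $U\in M$ with

$$
UU^\dagger=e,\qquad U^\dagger U=p. \tag{4}
$$

Let $x\in M_a=\mathcal I^aM\mathcal I^a$ be fixed by the modular flow. Then $x|0\rangle_a$ is invariant under a dilation subgroup of the Möbius group, and hence under the whole group by Mautner's lemma. Since $a$ is elementary, this vector is a multiple of $|0\rangle_a$. The separating property makes $x$ a multiple of $\mathcal I^a$.

The modular flow fixes the center, so $M_a$ is a factor. Suppose that it had a semifinite trace. The spectral projectors of the vacuum density matrix are fixed by the flow, so this density matrix would be a scalar. The flow would then be trivial and $M_a=\mathbb C\,\mathcal I^a$, contrary to cyclicity. Thus $M_a$ is of type III.

Next, $\mathcal H_{ab}\ne0$, because the closed string vacuum contributes to the annulus with coefficient $g_ag_b>0$. Cyclicity then gives $\mathcal I^aM\mathcal I^b\neq0$. A central element of $M$ has the form $\sum_a z_a\mathcal I^a$, and commuting it with these off-diagonal elements gives $z_a=z_b$. Hence $M$ itself is a type III factor. Any two nonzero projectors in a type III factor on a separable Hilbert space are equivalent [15]. This is (4).

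For $N$ copies of one brane, $U$ can be written explicitly if the unitary factor contains a free boson $X$ with momentum density $P$. Take a smooth real function $f$ supported inside the half string, with $\int f=0$ and $\int f^2=1$. Then $\int fX$ and $\int fP$ form one canonical pair. In its oscillator basis put

$$
S_j|n\rangle=|Nn+j\rangle\quad (j=0,\dots,N-1),\qquad U=(S_0,\dots,S_{N-1}). \tag{5}
$$

These operators obey the Cuntz relations [16], $S_j^\dagger S_k=\delta_{jk}$ and $\sum_jS_jS_j^\dagger=1$, which are precisely (4).

### Insertion into wedge states

We omit the star symbol and use the fields $K,B,c$ [17], with

$$
\{B,c\}=1,\quad B^2=c^2=[K,B]=0,\quad QB=K,\quad Qc=cKc .
$$

They are diagonal in the boundary labels. The wedge state $\Omega^t=e^{-tK}$ is a strip of width $t$ in the coordinate $x$, with height $y\geq0$. The integral $\int$ closes a product of strips into a cylinder.

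Fix $\ell>0$. By covariance we may identify $M$ with the algebra of the vertical segment $0\le y<\ell$. This segment stays away from the string midpoint $y=\infty$.

To insert $O\in M$ at $x=0$, suppose that the unitary factor has no other insertion in $|x|<\epsilon$. Continue the segment into a smooth arc $\gamma_0$ which returns vertically to the boundary at $x=\epsilon/3$. The inside of the arc prepares a state $\eta$. The outside, with the ghost and spectator correlators included, prepares a state $\Xi$. The correlator is

$$
\langle\Xi|O|\eta\rangle . \tag{6}
$$

By locality it does not depend on how the segment is continued. For several operators we use one arc for each.

The correlator (6) is finite because $O$ is bounded. Contour integrals of the stress tensor or of the BRST current around $O$ can be placed outside the arc, where they only change $\Xi$. Thus $KO$, $OK$ and $QO$ are defined and obey the usual contour identities, without any smoothness assumption on $O$. As a matter operator, $O$ commutes with $B$ and $c$. The reality conjugation $\ddagger$ reflects $x$, so $O^\ddagger=O^\dagger$.

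The essential property is that two such insertions have a regular collision. In any correlator with empty strips on both sides of the pair,

$$
\lim_{\tau\to0^+}O\,\Omega^\tau O'=OO' . \tag{7}
$$

To prove it, put $O'$ at $x=0$ and $O$ at $x=-\tau$. Let $\gamma_s$ be the arc parallel to $\gamma_0$ at distance $s$ outside it, parametrized by $y$ on its first vertical segment. Cutting along $\gamma_0$ and $\gamma_\tau$ gives

$$
\langle\Xi_\tau|\,O\,A_\tau\,O'|\eta\rangle ,
$$

where $A_\tau$ is the path integral over the band between the two arcs.

This operator obeys $\partial_sA_s=-T(f_s)A_s$, where $T(f_s)$ is the stress tensor smeared with the velocity of the arc. The normal velocity is positive, so the Hermitian part of $T(f_s)$ is bounded below. Therefore $\|A_\tau\|\le e^{C\tau}$, and $A_\tau\to1$ strongly. The existence of this bounded, strongly continuous evolution in unitary positive energy representations of the Virasoro algebra is proved in [18].

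Since $\Xi_\tau\to\Xi_0$ and $O,O'$ are bounded, (7) follows, with a bound uniform in small $\tau$. Separate pairs use disjoint arcs, so their limits can be taken in any order.

Equation (7) explains how the anomaly of [6] is avoided. Two weight zero primaries have a constant disk two-point function, which forces the two orders of their product to differ by $g_p/g_e$. The correlator of $U\Omega^tU^\dagger\Omega^{1-t}$ need not be constant. It runs continuously from $g_e$ at $t=0$ to $g_p$ at $t=1$.

## 3. Unitary intertwiners in the cubic theory

With the sign convention of [1], the action on a system $e$ is

$$
S_e(\Psi)=\int\Big(\tfrac12\Psi Q\Psi+\tfrac13\Psi^3\Big),\qquad \Psi=e\Psi e .
$$

### The tachyon vacuum

We need a tachyon vacuum with an empty strip at each edge, so that it keeps $U$ and $U^\dagger$ apart. Fix $0<\lambda<1$ and put

$$
F=\frac{\Omega^{\lambda/2}}{\sqrt{1+K}},\qquad
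H=\frac{1-F^2}{K}=\frac{1+W}{1+K},\qquad
W=\int_0^\lambda dt\,\Omega^t,\qquad
G=\frac F{\sqrt H}=\frac{\Omega^{\lambda/2}}{\sqrt{1+W}} .
$$

For small $\delta>0$ we have $\int_0^\lambda e^{\delta t}dt<1$. The binomial series therefore expresses every power of $1+W$ as a superposition of wedge states with exponentially decreasing weight. The same holds for $F$, $G$ and $\sqrt H$.

We use the real solution of Okawa's form [17],

$$
\Psi_{\rm tv}=Fc\frac BHcF,\qquad Q_{\rm tv}=Q+[\Psi_{\rm tv},\,\cdot\,\}. \tag{8}
$$

From $BcB=B$ one finds the homotopy relation [19]

$$
Q_{\rm tv}(BH)=KH+F(cB+Bc)F=1 . \tag{9}
$$

The derivative $\partial_\lambda\Psi_{\rm tv}$ is $Q_{\rm tv}$-closed, so by (9) it is the gauge transformation $Q_{\rm tv}(BH\,\partial_\lambda\Psi_{\rm tv})$. At $\lambda=0$, (8) is the solution of Erler and Schnabl [20]. Their values of the gauge invariants therefore apply:

$$
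S_e(e\Psi_{\rm tv})=-T_e,\qquad \int_V e\Psi_{\rm tv}=-D_e(V). \tag{10}
$$

Here $T_e$ is $g_e/2\pi^2$ times the spectator volume. The symbol $\int_V$ is the integral with an on-shell closed string operator $V$ at the midpoint, and $D_e(V)$ is the disk tadpole normalized as in [21].

### Dressing of the half string operators

Following the formula used in [6] for boundary primaries, we define for $O\in M$

$$
\alpha(O)=\sqrt H\,BO\sqrt H,\qquad \Sigma(O)=Q_{\rm tv}\alpha(O).
$$

Using $BcB=B$ and $[B,O]=0$, this is explicitly

$$
\Sigma(O)=\sqrt H\,(KO-B\,QO)\sqrt H+FcB\,G\,O\sqrt H+\sqrt H\,O\,G\,BcF . \tag{11}
$$

By construction $Q_{\rm tv}\Sigma(O)=0$ and $\Sigma(O)^\ddagger=\Sigma(O^\dagger)$. Equation (9) gives $\Sigma(\mathcal I^a)=\mathcal I^a$.

In a product of two such fields the Schwinger integrals bring $O$ and $O'$ together. We therefore separate the factors by a strip and remove it at the end. We claim that, between empty strips,

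$$
\Sigma(O)\Sigma(O')\equiv\lim_{\tau\to0^+}\Sigma(O)\,\Omega^\tau\,\Sigma(O')=\Sigma(OO') . \tag{12}
$$

For the proof, multiply (11) by $B\sqrt H$ from the left. The term with $QO$ and the last term vanish because $B^2=0$. What remains is

$$
B\sqrt H\,\Sigma(O')=(KH+F^2)\,BO'\sqrt H=BO'\sqrt H .
$$

Hence $\alpha(O)\Omega^\tau\Sigma(O')=\sqrt H\,B\,O\Omega^\tau O'\sqrt H$. Applying $Q_{\rm tv}$ gives the exact identity, for $\tau>0$,

$$
\Sigma(O)\Omega^\tau\Sigma(O')
=Q_{\rm tv}\big(\sqrt H\,B\,O\Omega^\tau O'\sqrt H\big)
+\alpha(O)\,[\Psi_{\rm tv},\Omega^\tau]\,\Sigma(O') . \tag{13}
$$

The first term is (11) with $O$ replaced by $O\Omega^\tau O'$. Its BRST contour surrounds both operators, and its $K$ can be moved into the empty strip on the left. No stress tensor stands between $O$ and $O'$. Thus (7) applies, and the limit is $\Sigma(OO')$.

In the second term $\Psi_{\rm tv}$ keeps $O$ and $O'$ at a distance of at least $\lambda$. Both halves of the commutator are continuous at $\tau=0$, where they cancel.

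These limits commute with the Schwinger integrals. Small widths are harmless, since the outer empty strips leave room for the arcs. At large widths the surface degenerates with a sewing parameter which is a power of the width. The correlators therefore grow at most as a power, while the weights decrease exponentially. This proves (12).

### The space of string fields

Let $\mathcal W$ be the ordinary algebra of wedge states with insertions of $K$, $B$ and local boundary operators, in all sectors $ab$. We require an empty strip of some fixed positive width at each edge, and a minimal distance between local matter operators. Schwinger integrals with exponentially decreasing weights are allowed. This algebra contains the Fock space and $\Psi_{\rm tv}$, and is closed under $Q$.

Our space of string fields $\mathcal A$ is spanned by the words

$$
\Sigma(O_0)X_1\Sigma(O_1)X_2\cdots X_n\Sigma(O_n),\qquad n\ge1,\quad X_i\in\mathcal W,\quad O_i\in M. \tag{14}
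$$

It contains $\mathcal W$ because $\Sigma(1)=1$. The string fields of a system $e$ are the elements of $e\mathcal Ae$. We check that Witten's axioms hold.

1. In a product of two words, or in the integral of one word, two $\Sigma$'s meet between empty strips and are combined by (12). All integrals are therefore finite, including all Fock space coefficients.
2. Different junctions are separated by elements of $\mathcal W$, and their limits commute. The product is therefore associative. Multiplication by a single $\Sigma(O)$ preserves $\mathcal A$, and is associative by (12) and the associativity of $M$.
3. The operator $Q_{\rm tv}$ annihilates each $\Sigma(O_i)$ and acts on the $X_i$ as a nilpotent derivation. Since $\Psi_{\rm tv}\in\mathcal W$ is a solution, $Q$ is also a nilpotent derivation of $\mathcal A$.
4. Rotation of the cylinder and contour deformation show that $\int$ and $\int_V$ are cyclic and vanish on $Q$-exact fields.

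We regard $X\in\mathcal A$ as zero if $\int XY=0$ for all $Y\in\mathcal A$. By cyclicity all the above operations respect this identification.

It is also the usual identification by Fock space coefficients. Suppose that those of $X$ vanish, and consider $\int X\Omega^s\phi\,\Omega^s$ for a local boundary operator $\phi$. This is analytic for $s>0$ and vanishes at $s=1/2$. Its derivatives there insert stress tensors in the test strip, and these correlators vanish by continuation of their operator product expansion with $\phi$. So it vanishes for all $s$.

Now fix the integration variables in $Y$. For large $s$, the insertions of $\Omega^sY\Omega^s$ lie in a half disk and can be expanded in such operators $\phi$. Thus $\int X\Omega^sY\Omega^s=0$ for large $s$, and by analyticity for all $s>0$. The limit $s\to0$ gives $\int XY=0$.

### The change of variables

Take $U$ from (4) and put $\Sigma=\Sigma(U)$ and $\bar\Sigma=\Sigma(U^\dagger)$. By (12),

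$$
\bar\Sigma\Sigma=p,\qquad \Sigma\bar\Sigma=e,\qquad \bar\Sigma=\Sigma^\ddagger,\qquad Q_{\rm tv}\Sigma=Q_{\rm tv}\bar\Sigma=0 . \tag{15}
$$

Hence $X\mapsto\Sigma X\bar\Sigma$ is an isomorphism from $p\mathcal Ap$ onto $e\mathcal Ae$ at every ghost number, with inverse $Y\mapsto\bar\Sigma Y\Sigma$. It preserves the product, $Q_{\rm tv}$, the reality condition, $\int$ and $\int_V$. The change of variables and its inverse are

$$
\Psi=e\Psi_{\rm tv}+\Sigma(\varphi-p\Psi_{\rm tv})\bar\Sigma,\qquad
\varphi=p\Psi_{\rm tv}+\bar\Sigma(\Psi-e\Psi_{\rm tv})\Sigma . \tag{16}
$$

To prove (3), define $S_{\rm tv}(\chi)=\int(\frac12\chi Q_{\rm tv}\chi+\frac13\chi^3)$. This functional is invariant under the isomorphism. Expanding each action around its tachyon vacuum and using (10), we get

$$
S_e(\Psi)+T_e=S_{\rm tv}(\Psi-e\Psi_{\rm tv})=S_{\rm tv}(\varphi-p\Psi_{\rm tv})=S_p(\varphi)+T_p .
$$

In the same way,

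$$
Q\Psi+\Psi^2=\Sigma\,(Q\varphi+\varphi^2)\,\bar\Sigma,\qquad
\int_V\Psi=\int_V\varphi+D_p(V)-D_e(V). \tag{17}
$$

Setting $\varphi=0$ shows that $\Psi_*$ is a real solution with the tension and the closed string tadpoles of $p$. Its kinetic operator is

$$
QY+[\Psi_*,Y\}=\Sigma\,Q(\bar\Sigma Y\Sigma)\,\bar\Sigma\qquad\text{for every }Y\in e\mathcal Ae. \tag{18}
$$

Gauge parameters are mapped by $\Lambda\mapsto\Sigma\Lambda\bar\Sigma$. The off-shell fields, the gauge transformations and the classical solutions of the two theories are thus in one-to-one correspondence.

The choice of $U$ is a choice of gauge. If $U'$ also obeys (4), then $u=U'U^\dagger$ is unitary in $eMe$, so $u=\exp(ih)$ with $h$ bounded and self-adjoint. Replacing $U$ by $U'$ in (16) replaces $\Psi$ by $\Sigma(u)(Q+\Psi)\Sigma(u)^{-1}$. This gauge transformation is connected to the identity through $\Sigma(\exp(ish))$, $0\le s\le1$. By (12), successive changes of background also compose exactly.

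### Relation to the purely cubic theory

None of the above used the half string charge $Q_L$. If we adopt the rule $QX=[Q_L\mathcal I,X\}$ of [1, 3], with $\mathcal I=\sum_a\mathcal I^a$, then (15) gives

$$
\Sigma\,(Q_Lp)\,\bar\Sigma=Q_Le-(Q\Sigma)\bar\Sigma=Q_Le+\Psi_* . \tag{19}
$$

Our solution is therefore Matsuo's solution conjugated by $\Sigma$. For $e=\mathcal I$ it lives in his matrix theory, and by (18) all matrix components together make up exactly the strings on $p$. For $e=\mathcal I^a$ the same system is obtained from a single component.

The purely cubic action must here be understood through its expansion around $q=Q_Le$. If $q$ belonged to an associative algebra with a cyclic integral and $q^2=0$, every solution would obey

$$
\int\Psi^3=-\int\Psi Q\Psi=-2\int q\Psi^2=2\int q\,Q\Psi=4\int q^2\Psi=0,
$$

which contradicts (10). The vanishing action found in [1] rests on these formal rules, which are known to be anomalous [22]. Equation (3) does not use them.

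## 4. Summary

The results and their scope are as follows.

1. In a unitary boundary CFT with the three standard properties of Section 2, the identity projectors of any two D-brane systems are connected by a local unitary operator.
2. The dressing (11) is a homomorphism from bounded half string operators to $Q_{\rm tv}$-closed string fields. It turns this unitary into an invertible intertwiner, with no associativity anomaly.
3. The string field theories on the two systems are isomorphic off shell through (16), and their actions differ by the difference of the tensions. Neither the unwanted fields of [1] nor the complementary sector of [7] occurs.
4. The result is classical, and the two systems must agree in the time direction and in the noncompact directions. Time dependent solutions in $\mathcal A$ are carried from one theory to the other, but we do not treat a time dependent boundary CFT as the reference or target, as [7] does. The unitary is explicit for the multiple branes of (5). In general we have proved its existence, and the change of variables is independent of its choice up to a gauge transformation.
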